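\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\QQ}{\bar QQ}
\newcommand{\Ein}{\operatorname{Ein}}

\begin{document}

\title{Multi-gluon shadowing in coherent photoproduction of heavy quarkonia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gluon shadowing in coherent quarkonium photoproduction is calculated for a color
dipole cascade in which each Fock component keeps its own coherence length. For
gluonic dipoles of fixed transverse size we obtain:
i) A closed equation that sums any number of gluons and rescatterings with all
longitudinal phases;
ii) A proof that its solution is that of the frozen Balitsky-Kovchegov (BK)
equation started at a unique energy-independent point $x_A$, with an explicit
error bound of about $0.01$ in the shadowing factor for $J/\psi$ production on
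lead at $W=125$ GeV;
iii) Closed expressions for $x_A$ at weak absorption and at weak coupling;
iv) The high-energy share $2^{-n}$ of the $n$-gluon component in double
scattering, so that the single-gluon approximation misses one half of this term.
For a size-dependent kernel we bound the departure from BK evolution and derive
the first-order coherence correction to its nuclear initial condition.
\end{abstract}

\noindent PACS numbers: 14.40.Pq, 13.60.Le, 24.85.+p

%=====================================================================
\section{Gluon shadowing factor}\label{s1}
%=====================================================================

When the $\QQ$ fluctuation of a photon lives much longer than the nuclear radius
$R_A$, the coherent process $\gamma A\to VA$ has the cross section
$d\sigma/dt=|\mathcal A^A|^2/16\pi$, where for $A\gg1$ \cite{NK,KKNP}
\begin{align}
\mathcal A^A(x,\vec q\,)&=2\int d^2b\,e^{i\vec q\cdot\vec b}\int d^2r\int_0^1 d\alpha\,
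\Psi_V^*(\vec r,\alpha)\,\bigl[1-S_{\QQ}\bigr]\,\Psi_\gamma(\vec r,\alpha),\nonumber\\
S_{\QQ}&=\exp\bigl[-\tfrac12\,\sigma_{\QQ}(r,x)\,T_A(b)\,R_G(x,b)\bigr].
\label{amp}
\end{align}
Here $x=M_V^2/W^2$, $\Psi_{\gamma,V}$ are light-front wave functions, and
$T_A=\int dz\,\rho(z)$ is the nuclear thickness at impact parameter $b$. The
{\it leading-twist} nuclear effect is the gluon shadowing factor $R_G$.

The Green function technique gives $R_G$ at finite coherence length for the
component $|\QQ g\ra$ \cite{KST,KKNP}. Nemchik and Kopeliovich \cite{NK}
estimated the mean coherence lengths of the higher components $|\QQ\,ng\ra$.
They inferred that $n\ge2$ matters little, and that the BK equation \cite{B,K},
which freezes all components, overestimates shadowing and is unsuitable for
nuclei. Koval, Nemchik and \'Obertov\'a \cite{KNO} recently found a gap between
the two approaches that rises strongly with energy, and called for a modification
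of the BK equation that includes quantum coherence. Their explicit calculation,
like that of Ref.~\cite{LS}, stops at one gluon.

Other approaches keep the longitudinal phase in Gribov's double scattering term
\cite{G} and model the higher terms, by Schwimmer's formula \cite{S,AKST} or by an
effective absorption \cite{FGS}. Iancu \cite{I}, building on Ref.~\cite{LMW},
derived a functional generalization of the BK equation for an extended target and
solved it in the double-logarithmic regime. It is also a standard parametric
argument that frozen evolution starts at $x\sim1/(m_NR_A)$ \cite{K,NS}.

We follow the whole cascade through the crossover from short to long coherence
lengths, using the fixed-size kinematics adopted for multi-gluon states in
Refs.~\cite{NK,KKNP}. The result is
\begin{equation}
R_G=\frac1\chi\,\ln\Bigl[1+\chi\,\frac{e^{\chi_A}-1}{\chi_A}\Bigr]+O(x^{1-\Delta}),
\qquad
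\chi=\chi_A\Bigl(\frac{x_A}{x}\Bigr)^{\Delta}e^{-i\pi\Delta/2},
\label{main}
\end{equation}
where $\chi=\sigma T_A/2$ and $\sigma\propto x^{-\Delta}$ is the cross section of
a glue-glue dipole on a nucleon. The logarithm is the familiar frozen solution.
What is new is that it holds with all longitudinal phases retained, together with
the bound on the remainder and the determination of $x_A$.

%=====================================================================
\section{Propagation of multi-gluon components}\label{s2}
%=====================================================================

The cascade is defined by three assumptions.

i) A soft gluon stays at the transverse distance $1/m_g$ from its source, with
$m_g\approx0.7$ GeV. If it carries a fraction $\alpha_j$ of the photon energy
$k$, it adds $\kappa_j=m_g^2/(k\alpha_j)$ to the inverse coherence length of the
Fock state \cite{NK}. The cut $\alpha_j<2m_g^2/M_V^2$ of Ref.~\cite{KKNP} means
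$\kappa_j>m_Nx$. Another cut would only change the relation between the smallest
$\kappa_j$ and $x$.

ii) Each gluon adds one dipole, and the cross sections of the dipoles add. Each
dipole radiates softer gluons independently, with the spectrum
$\Delta\,d\kappa/\kappa$ \cite{M,KPPP}. We take $0<\Delta<1/2$; the estimate of
Ref.~\cite{KPPP} is $\Delta=0.17$.

iii) A gluon is emitted and absorbed together with its cloud of softer gluons.
This is the Born-Oppenheimer picture (cf.\ Ref.~\cite{DKL}) appropriate to the
strongly ordered lifetimes of the leading-log approximation.

\medskip
Consider a glue-glue dipole that radiates in the range $\kappa<\kappa'<\kappa_0$.
These assumptions are realized by the recursively defined Hamiltonian and dipole
number
\begin{align}
H_\kappa&=\int_\kappa^{\kappa_0}\frac{d\kappa'}{\kappa'}\,
\bigl(a_{\kappa'}-\sqrt\Delta\,\Omega_{\kappa'}\bigr)^\dagger\,(\kappa'+H_{\kappa'})\,
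\bigl(a_{\kappa'}-\sqrt\Delta\,\Omega_{\kappa'}\bigr),\nonumber\\
N_\kappa&=1+\int_\kappa^{\kappa_0}\frac{d\kappa'}{\kappa'}\,
a^\dagger_{\kappa'}N_{\kappa'}a_{\kappa'} .
\label{H}
\end{align}
The operator $a^{\mu\dagger}_{\kappa}$ creates a gluon whose cloud is in the state
$\mu$, with
$[a^\mu_\kappa,a^{\nu\dagger}_{\kappa'}]=\kappa\,\delta(\kappa-\kappa')\,\delta^{\mu\nu}$.
The indices are contracted in Eq.~(\ref{H}). The ground state $\Omega_\kappa$,
with $H_\kappa\Omega_\kappa=0$, is the coherent state in which $a_{\kappa'}$ has
the eigenvalue $\sqrt\Delta\,\Omega_{\kappa'}$. Sections \ref{s2}--\ref{s5} use no
dynamical input beyond Eq.~(\ref{H}).

In the ground state the generating function $F=\la\lambda^N\ra$ obeys
$-\kappa\,\partial_\kappa F=\Delta F(F-1)$. So $N$ has a geometric distribution,
with
\begin{equation}
\la N\ra=\Lambda^\Delta,\qquad \la N^2\ra\le2\la N\ra^2,\qquad
\Lambda=\kappa_0/\kappa .
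\label{N}
\end{equation}
The operator $h=H_\kappa/\kappa\ge0$ depends only on $\Lambda$. With $p=i\kappa$,
passage through nuclear matter between $z$ and $z'$ is described by
\begin{equation}
U(z',z)=\mathrm{T}\exp\Bigl\{-\int_z^{z'}\!dz''\,\bigl[p\,h+V(z'')\bigr]\Bigr\},
\qquad S(p;z,z')=\la\Omega|U(z',z)|\Omega\ra ,
\label{U}
\end{equation}
where
\[
V(z)=v(z)\,\frac{N}{\la N\ra},\qquad v(z)=\tfrac12\,\rho(z)\,\sigma(p),\qquad
\sigma(p)=\sigma_*\,p^{-\Delta},\quad\sigma_*>0 .
\]
At the physical point $p=im_Nx$ the phase of $\sigma$ is the Regge signature
factor, which supplies the real part of the amplitude. We write
$\chi=\int_z^{z'}v$, and omit $z,z'$ when the interval covers the nucleus.
Equation~(\ref{U}) defines $S$ for all $\mathrm{Re}\,p\ge0$, $p\neq0$. There
$\mathrm{Re}\,\sigma>0$, so that $\|U\|\le1$ and $|S|\le1$. The function $S$ is
analytic in this half-plane and continuous up to its edge.

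Now shift $a_{\kappa'}=\sqrt\Delta\,\Omega'+\tilde a_{\kappa'}$. Primes refer to
the cloud of the gluon $\kappa'$, and $p'=p\kappa'/\kappa$. Then
\[
p\,h+V=v+\int\frac{d\kappa'}{\kappa'}
\Bigl[\tilde a^\dagger\,(p'+p'h'+V')\,\tilde a
+\sqrt\Delta\,\bigl(\tilde a^\dagger V'\Omega'+\Omega'^\dagger V'\tilde a\bigr)\Bigr],
\qquad \tilde a\,\Omega=0 .
\]
This is a set of linearly driven oscillators. Their vacuum amplitude is the
exponential of one connected diagram, in which a quantum is created at $z_1$,
propagates with $e^{-p'\ell}U'(z_2,z_1)$ over the distance $\ell=z_2-z_1$, and is
absorbed at $z_2$. Because $h\Omega=0$, the matrix element in this diagram is a
derivative of $S$ itself,
\begin{equation}
D(p;z_1,z_2)\equiv\la\Omega|V(z_2)\,U(z_2,z_1)\,V(z_1)|\Omega\ra
=-\,\partial_{z_1}\partial_{z_2}S(p;z_1,z_2).
\label{D}
\end{equation}
We arrive at the {\it closed equation}
\begin{equation}
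\ln S(p;z,z')=-\chi+\Delta\int_p^{\Lambda p}\frac{dp'}{p'}
\iint e^{-p'\ell}\,D(p';z_1,z_2),
\qquad
\iint\equiv\int_{z<z_1<z_2<z'}\!\!dz_1\,dz_2 ,
\label{master}
\end{equation}
where $p'$ runs along a ray at fixed $\kappa_0$. It contains all numbers of gluons
and all orders of rescattering. The single-gluon approximation amounts to putting
$S=e^{-\chi}$ on the right-hand side. The Cauchy-Schwarz inequality and
Eq.~(\ref{N}) give
\begin{equation}
|D(p;z_1,z_2)|\le2\,|v(z_1)\,v(z_2)| .
\label{Db}
\end{equation}

Very short-lived gluons only renormalize $\sigma$, so the cutoff can be removed at
fixed $\sigma_*$. To see this, write $\ln S=-\chi+\iint\rho_1\rho_2\,w$, with
$\rho_i=\rho(z_i)$. Then
\begin{align}
w(p;z_1,z_2)&=\Delta\int_p^{\Lambda p}\frac{dp'}{p'}\,e^{-p'\ell}\,
\frac{D(p';z_1,z_2)}{\rho_1\rho_2},\nonumber\\
\frac{D}{\rho_1\rho_2}&=S\,\Bigl\{w+
\Bigl[\frac\sigma2-\int_{z_1}^{z_2}\!dz\,\rho\,w(z_1,z)\Bigr]
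\Bigl[\frac\sigma2-\int_{z_1}^{z_2}\!dz\,\rho\,w(z,z_2)\Bigr]\Bigr\},
\label{w}
\end{align}
and Eq.~(\ref{Db}) implies $|w|\le|\sigma|^2/4$. The solutions with cutoff
$\Lambda$ and with any larger cutoff therefore differ by $O(\Lambda^{-2\Delta})$
at $p'=\Lambda p$. The second line of Eq.~(\ref{w}) is Lipschitz in $w$ in the
supremum norm. Its Lipschitz constant is $1$ plus a polynomial in $|\chi(p')|$
without constant term, and this polynomial is integrable with $dp'/p'$. By
Gronwall's inequality the difference grows by at most a factor
$O(\Lambda^\Delta)$ between $\Lambda p$ and $p$. Hence $S$ converges locally
uniformly in $p$, and the limit keeps its analyticity and all the bounds above. We
set $\Lambda=\infty$ from here on.

The small frozen $\QQ$ pair radiates with a rate $\epsilon(r)\propto r^2$ in place
of $\Delta$. At small $x$ we keep this radiative part of its cross section,
$\sigma_{\QQ}=(\epsilon/\Delta)\,\sigma$. The same shift of oscillators gives
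$\ln S_{\QQ}=(\epsilon/\Delta)\ln S$. This is the exponential form (\ref{amp}),
with
\begin{equation}
R_G=-\,\frac{\ln S(p)}{\chi(p)}\,,\qquad p=im_Nx .
\label{RG}
\end{equation}
Exponentiating a single-gluon $R_G$, as in Ref.~\cite{KNO}, thus accounts for
several gluons radiated by the pair itself. Such terms carry higher powers of
$r^2$. Gluons radiated by other gluons enter at first order in $r^2$ and belong to
$R_G$.

%=====================================================================
\section{Onset of the frozen regime}\label{s3}
%=====================================================================

Integration of Eq.~(\ref{D}) gives $\iint D=\chi-1+S$. Differentiating
Eq.~(\ref{master}) and using $-p\,\partial_p\chi=\Delta\chi$, we find
\begin{equation}
-p\,\frac{\partial S}{\partial p}=\Delta\,(S^2-S)-\Delta\,R\,S,
\qquad R=\iint\bigl(1-e^{-p\ell}\bigr)\,D .
\label{BKR}
\end{equation}
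The first term is the BK equation for dipoles of fixed size, and $R$ is the
{\it exact coherence correction} to it. Define the average over pairs of nucleons by
\[
\la f(\ell)\ra=\frac{2}{T_A^2}\iint\rho_1\rho_2\,f(\ell).
\]
Since $|1-e^{-p\ell}|\le|p|\ell$, Eq.~(\ref{Db}) yields
$|R|\le|p|\la\ell\ra|\chi|^2\propto|p|^{1-2\Delta}$. Therefore
\begin{equation}
\Delta\int_0^{p}\Bigl|R(p')\,\frac{dp'}{p'}\Bigr|\;\le\;
\delta\equiv\frac{\Delta}{1-2\Delta}\,|p|\,\la\ell\ra\,|\chi|^2 .
\label{delta}
\end{equation}

Equation~(\ref{BKR}) is linear in $1/S$, namely
$p\,\partial_p(1/S)+\Delta(1+R)/S=\Delta$. Its solution is
\begin{equation}
\frac{p^\Delta}{S(p)}=\frac{\xi}{E(p)}+\int_0^p d(p'^\Delta)\,\frac{E(p')}{E(p)}\,,
\qquad E(p)=\exp\Bigl[\Delta\int_0^p\frac{dp'}{p'}\,R(p')\Bigr].
\label{sol}
\end{equation}
By analyticity, one constant $\xi$ serves the whole half-plane. We may thus
determine it at real $p>0$, where nothing oscillates.

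By induction in Eq.~(\ref{H}), the Fock components of $\Omega$ are non-negative
and the off-diagonal elements of $h$ are non-positive. The operator $V$ is diagonal
and non-negative for $p>0$. So $U$ has non-negative matrix elements, and $D\ge0$.
Then Eq.~(\ref{master}) gives $S\ge e^{-\chi}$, whence $\iint D>0$ and $R>0$. The
function $X(p)=p^\Delta(1/S-1)$ satisfies
\[
p\,\partial_pX=-\Delta\,p^\Delta R/S<0,\qquad X(0)=\xi,\qquad
X(\infty)=\sigma_*T_A/2 .
\]
The last value follows from $\ln S=-\chi+O(\chi^2)$. Hence $\xi$ is real and
exceeds $\sigma_*T_A/2$. The ratio $(e^\chi-1)/\chi$ increases from $1$ to
$\infty$ for $\chi>0$, so there is exactly one $x_A>0$ such that
\begin{equation}
\xi=\frac{\sigma_*T_A}{2}\,\frac{e^{\chi_A}-1}{\chi_A}\,,\qquad
\chi_A=\chi(p=m_Nx_A).
\label{xA}
\end{equation}
It depends on the density profile but not on the photon energy. The function
\begin{equation}
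S_{BK}=\frac1{1+\xi p^{-\Delta}}=
\Bigl[1+\chi\,\frac{e^{\chi_A}-1}{\chi_A}\Bigr]^{-1}
\label{SBK}
\end{equation}
solves the frozen equation, and takes the Glauber value $e^{-\chi_A}$ at
$p=m_Nx_A$.

By Eq.~(\ref{delta}), both $1/E(p)$ and $E(p')/E(p)$ in Eq.~(\ref{sol}) differ
from unity by at most $e^\delta-1$. So
$|1/S-1/S_{BK}|\le(1+\xi|p|^{-\Delta})(e^\delta-1)$. At physical energies
$|1+\xi p^{-\Delta}|\ge(1+\xi|p|^{-\Delta})\cos(\pi\Delta/4)$. We conclude that
\begin{equation}
\Bigl|\frac{S_{BK}}{S}-1\Bigr|\le\eta\equiv\frac{e^\delta-1}{\cos(\pi\Delta/4)}\,,
\qquad
\Bigl|R_G+\frac{\ln S_{BK}}{\chi}\Bigr|\le\frac{-\ln(1-\eta)}{|\chi|}\,,
\label{bound}
\end{equation}
the second inequality for $\eta<1$. Since $\delta/|\chi|\propto x^{1-\Delta}$,
this proves Eq.~(\ref{main}) for any density profile and any strength of
absorption.

As an example, take $\Delta=0.2$ and the center of a lead nucleus, with uniform
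density over $L=13.2$ fm, so that $\la\ell\ra=L/3$. For $J/\psi$ at $W=125$ GeV one
has $1/(m_Nx)=343$ fm and $\delta=0.0043\,|\chi|^2$. The remainder in
Eq.~(\ref{main}) is then below $0.009$ for $|\chi|\le2$. With
$T_A=2.1\ \mathrm{fm}^{-2}$ this covers glue-glue cross sections up to 19 mb.

%=====================================================================
\section{Starting point of nonlinear evolution}\label{s4}
%=====================================================================

The length $l_A=1/(m_Nx_A)$ can be found explicitly in two limits. In each we
compare Eqs.~(\ref{master}) and (\ref{SBK}) at small $p$. The comparison is uniform
in the expansion parameter, because the error (\ref{delta}) is proportional to both
$\chi^2$ and $\Delta$.

\medskip
{\it Weak absorption, any $\Delta$.} To second order in the density,
$w=\sigma^2c(p\ell)/4$ and Eq.~(\ref{w}) becomes
\begin{equation}
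c(s)=\Delta\int_s^\infty\frac{ds'}{s'}\Bigl(\frac{s}{s'}\Bigr)^{2\Delta}e^{-s'}\,
\bigl[1+c(s')\bigr],
\qquad R_G=1-\frac\chi2\,\la c(p\ell)\ra+O(\chi^2).
\label{c}
\end{equation}
Differentiation gives $s\,c'=\Delta(2-e^{-s})(1+c)-2\Delta$. The solution bounded
at infinity is
\begin{equation}
1+c(s)=2\Delta\,s^\Delta e^{\Delta\Ein s}\int_s^\infty ds'\,s'^{-1-\Delta}\,
e^{-\Delta\Ein s'},
\qquad \Ein s=\int_0^s\frac{du}{u}\,(1-e^{-u}).
\label{csol}
\end{equation}
Adding and subtracting unity under the integral, we get at small $s$
\begin{equation}
c(s)=1-B\,s^\Delta+O(s),\qquad
B=2\Delta\int_0^\infty ds\,s^{-1-\Delta}\bigl(1-e^{-\Delta\Ein s}\bigr).
\label{B}
\end{equation}
To the same order Eq.~(\ref{SBK}) gives $R_G=1-\frac12\chi\,[1-(p\,l_A)^\Delta]$.
Hence
\begin{equation}
l_A^{\,\Delta}=B\,\la\ell^\Delta\ra\qquad(\chi_A\to0).
\label{lA1}
\end{equation}

The constant $B$ has elementary bounds. Let $u_+=\max(0,\gamma_E+\ln s)$, where
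$\gamma_E$ is Euler's constant. Then $u_+\le\Ein s$ and
$0\le e^{-\Delta u_+}-e^{-\Delta\Ein s}\le\Delta(\Ein s-u_+)$. Integration with the
weight $2\Delta s^{-1-\Delta}$ gives
\begin{equation}
e^{\gamma_E\Delta}\le B\le2\,\Gamma(1-\Delta)-e^{\gamma_E\Delta}.
\label{Bb}
\end{equation}
For uniform density $\la\ell^\Delta\ra=2L^\Delta/[(1+\Delta)(2+\Delta)]$. At
$\Delta=0.2$ this means $0.44<l_A/L<0.64$, or $x_A\approx0.025$--$0.036$ for
$L=13.2$ fm.

\medskip
{\it Small $\Delta$, any absorption.} To first order in $\Delta$ one may use
\[
D_0=v(z_1)\,v(z_2)\,\exp\Bigl[-\int_{z_1}^{z_2}dz\,v(z)\Bigr]
\]
in Eq.~(\ref{master}), with $v$ independent of $p'$. The integral over $p'$ is
$E_1(p\ell)=-\gamma_E-\ln(p\ell)+O(p\ell)$. The expansion of Eq.~(\ref{SBK}) is
$\ln S_{BK}=-\chi-\Delta\,(\chi_A-1+e^{-\chi_A})\ln(p\,l_A)$. As
$\iint D_0=\chi_A-1+e^{-\chi_A}$, the two agree when
\begin{equation}
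\ln l_A=\gamma_E+\frac{\iint D_0\,\ln\ell}{\iint D_0}\qquad(\Delta\to0).
\label{lA2}
\end{equation}
So $l_A$ is $e^{\gamma_E}$ times the geometric mean distance between the first and
the last interaction. For uniform density an integration by parts gives
\begin{equation}
\ln\frac{l_A}{L}=\gamma_E-
\frac{(\chi_A-1)\Ein\chi_A+1-e^{-\chi_A}}{\chi_A-1+e^{-\chi_A}}\,.
\label{lA3}
\end{equation}
This runs from $l_A=e^{\gamma_E-3/2}L$, which is also the $\Delta\to0$ limit of
Eq.~(\ref{lA1}), to the absorption length $L/\chi_A$ at large $\chi_A$. Some values
are listed in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\chi_A$ & 0 & 0.5 & 1 & 2\\ \hline
$l_A/L$ & 0.397 & 0.356 & 0.319 & 0.260\\ \hline
$x_A$ & 0.040 & 0.045 & 0.050 & 0.061\\ \hline
\end{tabular}
\caption{Starting point of frozen evolution at $\Delta\to0$, from
Eq.~(\ref{lA3}). The last row is for $L=13.2$ fm.}
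\label{tab}
\end{table}

%=====================================================================
\section{Comparison with single-gluon and frozen calculations}\label{s5}
%=====================================================================

Iteration of Eq.~(\ref{c}) splits double scattering according to the number $n$ of
gluons that propagate from one nucleon to the other,
\begin{equation}
c=\sum_{n\ge1}c_n,\qquad
c_n(p\ell)=\Delta^n\!\!\int\limits_{\kappa<\kappa_1<\dots<\kappa_n}
\prod_{j=1}^n\frac{d\kappa_j}{\kappa_j}\,
\Bigl(\frac{\kappa}{\kappa_n}\Bigr)^{2\Delta}
e^{-i(\kappa_1+\dots+\kappa_n)\ell}.
\label{cn}
\end{equation}
The phases are those of the $n$-gluon effective masses of Ref.~\cite{NK}. The term
$c_1$ is the single-gluon approximation, with the glue-glue cross section taken at
the energy of the gluon, as in Ref.~\cite{KNO}. With $\tau=\ln(\kappa_n/\kappa)$,
dominated convergence gives
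\begin{equation}
\lim_{x\to0}c_n=\Delta^n\int_0^\infty d\tau\,\frac{\tau^{n-1}}{(n-1)!}\,
e^{-2\Delta\tau}=2^{-n}.
\label{half}
\end{equation}
So the states with $n\ge2$ carry {\it one half} of double scattering at high
energy, for any $\Delta$. At finite energy
\[
c_1(s)=\Delta\,s^{2\Delta}\,\Gamma(-2\Delta,s)
=\tfrac12\bigl[1-\Gamma(1-2\Delta)\,s^{2\Delta}\bigr]+O(s).
\]
In the example of Sec.~\ref{s3} this gives $|\la c_1\ra|\approx0.41$, whereas
Eqs.~(\ref{B}) and (\ref{Bb}) give $|\la c\ra|\approx0.56$--$0.60$. Multi-gluon
states thus enlarge the double scattering term by about 40\% already at
$W=125$ GeV.

This is compatible with the short mean coherence lengths found in Ref.~\cite{NK}.
Those means are pulled down by very soft gluons, whose effect is already contained
in $\sigma$. Adding a {\it harder} gluon to a long-lived state hardly changes the
phase in Eq.~(\ref{cn}), and the range available for it grows as $\ln(1/x)$.

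A frozen calculation started from the Glauber form at some $x_0$ gives
Eq.~(\ref{SBK}) with $\chi_A$ replaced by $\chi_0=\chi_A(x_A/x_0)^\Delta$. Since
$|S_{BK}|$ decreases with $\xi$, such a calculation overestimates shadowing at
small $x$ if $x_0>x_A$ and underestimates it if $x_0<x_A$. Freezing all gluons, the
procedure criticized in Ref.~\cite{NK}, is of the first kind. The common choice
$x_0=0.01$ lies below all the values of $x_A$ found in Sec.~\ref{s4}. In either
case the error in $\ln S$ tends to a constant, so the relative error in $R_G$ falls
only as $1/\ln(1/x)$. At $x_0=x_A$ it falls as a power of $x$.

The two approximations fail with different energy dependences. At second order in
the density and small $x$,
\begin{equation}
R_G^{\rm frozen}-R_G\to\tfrac12(\chi_0-\chi_A)=\mathrm{const},
\qquad
R_G^{\rm single}-R_G\simeq\tfrac14\chi\propto x^{-\Delta}.
\label{gap}
\end{equation}
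A gap that rises with energy, with more shadowing on the BK side, is therefore
what the omitted gluons produce in this cascade. This is the trend reported in
Ref.~\cite{KNO}. We do not claim to reproduce its size, which also depends on the
dipole sizes used in the two calculations.

%=====================================================================
\section{Coherence effects for a size-dependent kernel}\label{s6}
%=====================================================================

Let a dipole $\vec r$ split into $\vec r_1=\vec u$ and $\vec r_2=\vec r-\vec u$
with probability $K(\vec r,\vec u)\,d^2u\,dy$, where $y=-\ln\kappa$. We allow any
kernel with finite $\mathcal K=\int d^2u\,K$, such as the BK kernel with a
short-distance cutoff. Gluon positions are held fixed, and the nuclear matter
occupies a length $L$.

Adding the hardest gluon in a slice $dy$ gives two sectors, with projectors $P_0$
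(no gluon) and $P_1$ (one gluon). Their soft Hamiltonians are $H(r)$ and
$H(r_1)+H(r_2)$. The gluon adds the term $\kappa\,C^\dagger C$, where
$C=P_1-gJP_0$, $g^2=K\,dy$, and integration over $\vec u$ is understood. The
isometry $J$ describes how the soft cloud rearranges in the splitting. We require
only that $J\Omega(r)=\Omega(r_1)\otimes\Omega(r_2)$.

The new ground state is $\Omega+gJ\Omega$, with squared norm $1+g^2$. To order
$g^2$ its unnormalized amplitude has the following parts:
\begin{itemize}
\item the gluon is present throughout, $g^2e^{-i\kappa L}S(r_1)S(r_2)$;
\item the gluon is absent throughout, $(1-i\kappa Lg^2)\,S(r)$;
\item two terms with one vertex inside the nucleus, each of modulus at most
$g^2\kappa L$;
\item one term with two such vertices, of modulus at most $g^2\kappa^2L^2/2$.
\end{itemize}
The last two estimates use only $\|U\|\le1$ and $\|J\|=1$. Dividing by the squared
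norm, we obtain
\begin{equation}
\Bigl|\frac{\partial S(r)}{\partial y}
-\int d^2u\,K\,\bigl[S(r_1)S(r_2)-S(r)\bigr]\Bigr|
\le\mathcal K\,\Bigl(4\kappa L+\frac{\kappa^2L^2}{2}\Bigr),\qquad\kappa=m_Nx .
\label{full}
\end{equation}
None of the softer gluons has been frozen here. The BK equation needs a long
lifetime only for the {\it hardest} gluon. The finite lifetimes of the others
enter through the initial condition.

To first order in $K$ the soft clouds play no role, and a gluon changes the
absorption by $\Sigma=\sigma_{\QQ}(r_1)+\sigma_{\QQ}(r_2)-\sigma_{\QQ}(r)$. The
oscillator diagram of Sec.~\ref{s2} then gives
\[
\ln S(r)=-\tfrac12\sigma_{\QQ}(r,x)\,T_A+\int d^2u\,K\iint D_0\,E_1(p\ell),
\]
where $D_0$ is taken with $v=\rho\Sigma/2$. Expanding $E_1$ as in Sec.~\ref{s4}, we
see that at small $x$ this is reproduced by BK evolution from $p=m_Nx_0$ with the
{\it corrected initial condition}
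\begin{equation}
\ln S(r,x_0)=-\tfrac12\sigma_{\QQ}(r,x_0)\,T_A
+\int d^2u\,K\,\Bigl(e^{-\Sigma T_A/2}-1+\tfrac12\Sigma T_A\Bigr)
\ln\frac{x_A(\Sigma)}{x_0}+O(K^2).
\label{init}
\end{equation}
Here $x_A(\Sigma)$ is given by Eq.~(\ref{lA2}), or for uniform density by
Eq.~(\ref{lA3}) with $\chi_A=\Sigma T_A/2$. Because
$\partial_y\sigma_{\QQ}=\int d^2u\,K\Sigma$, the derivative of Eq.~(\ref{init})
with respect to $\ln(1/x_0)$ is $\int d^2u\,K(e^{-\Sigma T_A/2}-1)$. This is the BK
equation for $\ln S$, so the arbitrary $x_0$ drops out at this order.

The double scattering part of Eq.~(\ref{init}) survives the inclusion of
transverse motion. Between the two nucleons a gluon of energy $\omega$ moves
freely, with $\kappa=(k_T^2+m_g^2)/2\omega$. Its production amplitude is the
Fourier transform of $\Sigma\Psi_g$, where $\Psi_g$ is the soft-gluon wave function
and $|\Psi_g|^2=K$. At fixed $k_T$ the measure $d\omega/\omega$ becomes
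$d\kappa/\kappa$, and the integral over $\kappa>m_Nx$ gives $E_1(p\ell)$ for every
$k_T$. By Parseval's identity the remaining $k_T$ integral is
$\int d^2u\,K\Sigma^2$, as before.

We have not computed the effect of transverse motion beyond double scattering, or
the $O(K^2)$ terms of Eq.~(\ref{init}), and we have made no fit to data. Within the
cascades considered, the BK equation does apply to nuclei. The modification sought
in Ref.~\cite{KNO} is Eq.~(\ref{master}) for dipoles of fixed size, and at LHC
energies it reduces to the choice of initial condition given by Eq.~(\ref{xA}), or
by Eq.~(\ref{init}) for a size-dependent kernel.

\end{document}
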